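# Singular value inequalities for two matrices: a two-by-two principle and its limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider two expressions, each of the form $f(A)+g(B)$ or $|f(A)g(B)|$, with arbitrary real functions. We prove that an inequality between their ordered eigenvalues holds for Hermitian matrices of all sizes if and only if it holds for real $2\times2$ matrices. This follows from an analogue of Löwner's theorem in which Möbius maps replace operator monotone functions. The method gives the best constant in the singular value Young inequality for all positive exponents, which proves a conjecture of Lin. It also gives the Chebyshev inequality $|\Phi(A)\Phi(B)|\le V\Phi(AB)V^*$ for all monotone pairs, which answers a question of Bourin and Ricard. In the opposite direction, we show that the validity of singular value inequalities between general polynomials in two Hermitian matrices is undecidable.

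## 1. Introduction

Eigenvalues $\lambda_j$ and singular values $s_j$ are listed in decreasing order, and $|X|=(X^*X)^{1/2}$. For $P,Q\ge0$ we write $\lambda_j(PQ)=\lambda_j(P^{1/2}QP^{1/2})$.

### Known results

Löwner's theorem [Lö] describes the functions that preserve the operator order. For the weaker relation "$\lambda_j(X)\le\lambda_j(Y)$ for all $j$", equivalently $X\le VYV^*$ with $V$ unitary, inequalities have been established one at a time.

For $A,B\ge0$, consider
$$\lambda_j(A^pB^q)\le\lambda_j\Big(\frac{pA+qB}{p+q}\Big)^{p+q}.\tag{1}$$
Bhatia and Kittaneh [BK1] proved this for $p=q=1$, and Ando [An] for $p+q=2$. The case $p=q=2$, namely $4s_j(AB)\le\lambda_j(A+B)^2$, was asked in [BK2] and proved twelve years later by Drury [Dr]. Lin [Li] conjectured (1) for $p+q=4$, noting that Drury's method does not seem to reach it. Finding the exact range of (1) is part of Hiai's programme [Hi].

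A *monotone pair* is a pair $(A,B)=(f(C),g(C))$, where $C\ge0$ and $f,g$ are nonnegative and nondecreasing. Bourin and Ricard [BR] sought Chebyshev inequalities for such pairs and unital positive maps $\Phi$. For powers they proved
$$|\Phi(C^p)\Phi(C^q)|\le\Phi(C^{p+q}),\qquad 0\le p\le q.$$
Extensions under operator concavity assumptions appear in [KMN]. When $A$ is a concave function of $B$, Bourin and Ricard proved that $|\Phi(A)\Phi(B)|$ is weakly log-majorized by $\Phi(AB)$. They left open whether even the resulting norm inequalities hold for all monotone pairs.

### New results

Call a *binomial* an expression
$$F(A,B)=f(A)+g(B)\qquad\text{or}\qquad F(A,B)=|f(A)g(B)|,$$
where $A,B$ are Hermitian and $f,g$ are real functions defined on their spectra. No regularity is assumed.

**Theorem A (two-by-two principle).** *Let $F,G$ be binomials defined at Hermitian $n\times n$ matrices $A,B$, and let $1\le j\le n$. There are real symmetric $2\times2$ matrices $A',B'$ with $\operatorname{spec}A'\subset\operatorname{spec}A$ and $\operatorname{spec}B'\subset\operatorname{spec}B$, and an index $i\in\{1,2\}$, such that*
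$$\lambda_i(F(A',B'))\ge\lambda_j(F(A,B)),\qquad \lambda_i(G(A',B'))\le\lambda_j(G(A,B)).$$

*Consequently, let $\varphi,\psi$ be nondecreasing, and restrict the spectra of $A$ and $B$ to any two prescribed sets. Then*
$$\varphi\big(\lambda_j(F(A,B))\big)\le\psi\big(\lambda_j(G(A,B))\big)\quad\text{for all }j$$
*holds in every dimension if and only if it holds for real symmetric $2\times2$ matrices.*

Both eigenvalues must be tested. For $j=1$ alone no fixed dimension suffices: such inequalities can express the $n$-monotonicity of a function, and the classes of $n$-monotone functions are all distinct [HJT].

Theorem A rests on a criterion in the plane. A *Möbius curve* is a subset of $\mathbb R^2$ of one of three types:

- **(a)** a line $\beta y-\alpha x=\gamma$, with $\alpha,\beta\ge0$ and $\alpha+\beta=1$;
- **(b)** a set $\{x\le x_0,\ y\ge y_0,\ (x_0-x)(y-y_0)=c\}$, with $c\ge0$;
- **(c)** the image of a curve of type (b) under $z\mapsto-z$.

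The curve is *proper* if $\alpha\beta>0$, respectively $c>0$. The proper curves are exactly the branches of graphs of increasing real Möbius maps. The others are horizontal lines, vertical lines and right angles.

Put $e=(-1,1)$. For a Möbius curve $\Gamma$ and $z\in\mathbb R^2$, there is a unique number $d_\Gamma(z)$ with $z-d_\Gamma(z)e\in\Gamma$. We say that $z$ is *below* $\Gamma$ if $d_\Gamma(z)\le0$, and *above* $\Gamma$ if $d_\Gamma(z)\ge0$. For $S\subset\mathbb R^2$, an *$S$-pair* is a pair of commuting Hermitian matrices with joint spectrum in $S$.

**Theorem B (Möbius separation).** *For nonempty sets $S,T\subset\mathbb R^2$, the following are equivalent.*

1. *In no dimension are there an $S$-pair $(A_1,A_2)$, a $T$-pair $(B_1,B_2)$ and an index $j$ with*
$$\lambda_j(A_1-B_1)<0<\lambda_j(A_2-B_2).\tag{2}$$
2. *There are no such pairs of real $2\times2$ matrices.*
3. *Some Möbius curve has $S$ below it and $T$ above it.*

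The next two theorems apply the method to the problems above.

**Theorem C (sharp Young inequality).** *Let $p,q>0$. The best constant in*
$$\lambda_j(A^pB^q)\le C_{p,q}\,\lambda_j(A+B)^{p+q},$$
*over all dimensions, all $j$ and all $A,B\ge0$, is*
$$C_{p,q}=\begin{cases}\dfrac{p^pq^q}{(p+q)^{p+q}}&\text{if }\ \frac1p+\frac1q\ge1,\\[3mm] \dfrac{(p-1)^{p-1}(q-1)^{q-1}}{p^pq^q}&\text{if }\ \frac1p+\frac1q<1.\end{cases}$$
*Inequality (1) holds universally if and only if $\frac1p+\frac1q\ge1$.*

Taking $p=4(1-t)$ and $q=4t$ proves Lin's conjecture:
$$s_j(A^{2(1-t)}B^{2t})^{1/2}\le\lambda_j((1-t)A+tB).$$
In the notation of [Hi], the Rényi mean $R_{\alpha,r}$ is dominated by the power mean $\mathcal A_{\alpha,s}$ in the eigenvalue order exactly when $\alpha(1-\alpha)r\le s$. The necessity of this condition is a $2\times2$ computation of the kind made in [Hi]; the new point is its sufficiency.

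**Theorem D (Chebyshev and Fenchel–Young inequalities).** *Let $X,Y\ge0$ and let $Z$ be Hermitian. If $\langle Xv,v\rangle\langle Yv,v\rangle\le\langle Zv,v\rangle$ for all unit vectors $v$, then $s_j(XY)\le\lambda_j(Z)$ for all $j$. In particular:*

1. *If $(A,B)$ is any monotone pair and $\Phi$ is a positive linear map between matrix algebras with $\Phi(I)\le I$, then for some unitary $V$,*
$$|\Phi(A)\Phi(B)|\le V\Phi(AB)V^*.$$
2. *If $A,B\ge0$ and $xy\le f(x)+g(y)$ on $\operatorname{spec}A\times\operatorname{spec}B$, then $s_j(AB)\le\lambda_j(f(A)+g(B))$ for all $j$.*

Part 1 answers the question of Bourin and Ricard for each singular value separately. By an example in [BR], the unitary cannot be omitted.

Finally, some restriction on the form of the expressions in Theorem A is unavoidable.

**Theorem E (undecidability).** *No algorithm decides, given noncommutative polynomials $\mathsf p,\mathsf q$ in two variables over $\mathbb Q(i)$, whether*
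$$s_j(\mathsf p(A,B))\le s_j(\mathsf q(A,B))$$
*for all $j$ and all Hermitian $A,B$ of all sizes.*

In each fixed dimension the question is decidable by Tarski's theorem. Hence there is no computable bound on the size of a smallest counterexample. By contrast, the operator inequality $\mathsf p(A,B)\le\mathsf q(A,B)$ is decidable, by the sum of squares theorem of Helton and McCullough [He, Mc]. Undecidability was previously known for a different problem, that of polynomial inequalities in traces [ABDR].

## 2. Two congruences

For Hermitian matrices, write $H\sim K$ if $\lambda_j(H)$ and $\lambda_j(K)$ have the same sign (positive, zero or negative) for every $j$. By Sylvester's law of inertia, this means that $H$ and $K$ are congruent. Put $\kappa(x)=x/(1+x)$.

**Lemma 1.**

1. *If $\Gamma$ is a proper Möbius curve and $(A_1,A_2)$, $(B_1,B_2)$ are $\Gamma$-pairs, then $A_1-B_1\sim A_2-B_2$.*
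2. *If $P,Q\ge0$, then $P^{1/2}QP^{1/2}-I\sim\kappa(P)+\kappa(Q)-I$.*

*Proof.* (1) This is clear for lines, and type (c) follows from type (b) by changing signs. In type (b), put $P=x_0I-A_1>0$ and $Q=x_0I-B_1>0$. Then
$$A_1-B_1=Q-P,\qquad A_2-B_2=c(P^{-1}-Q^{-1}).$$
The geometric mean $R=Q^{-1/2}(Q^{1/2}P^{-1}Q^{1/2})^{1/2}Q^{-1/2}$ satisfies $RQR=P^{-1}$, and hence $RPR=Q^{-1}$. Thus $R(Q-P)R=P^{-1}-Q^{-1}$.

(2) Put $C=(I+Q)^{1/2}\kappa(P)^{1/2}$. The two matrices
$$CC^*-I=(I+Q)^{1/2}\big(\kappa(P)+\kappa(Q)-I\big)(I+Q)^{1/2},$$
$$C^*C-I=(I+P)^{-1/2}\big(P^{1/2}QP^{1/2}-I\big)(I+P)^{-1/2}$$
have the same eigenvalues. ∎

This already gives a short proof of Drury's theorem. If $s_j(AB)=1$, then $\lambda_j(\kappa(A^2)+\kappa(B^2))=1$. Since $\kappa(x^2)\le x/2$ for $x\ge0$, it follows that $\lambda_j(A+B)\ge2$.

## 3. Proof of Theorem B

### The space of curves

For a line, $d_\Gamma(x,y)=\beta y-\alpha x-\gamma$. In type (b),
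$$d_\Gamma(x,y)=\frac{u+w-\sqrt{(u-w)^2+4c}}2,\qquad u=x_0-x,\quad w=y-y_0.\tag{3}$$
When $u,w>0$, this has the sign of $uw-c$. We also have
$$d_{-\Gamma}(z)=-d_\Gamma(-z),\qquad d_{\Gamma+te}=d_\Gamma-t.$$

These formulas show that every $d_\Gamma$ is 1-Lipschitz for the maximum norm. We give the set of curves the topology of pointwise, equivalently locally uniform, convergence of $d_\Gamma$. It is metrizable, and the proper curves are dense.

**Lemma 2.** *For each $M\ge0$, the Möbius curves with $|d_\Gamma(0)|\le M$ form a compact set.*

*Proof.* After translations along $e$, it suffices to find a convergent subsequence of a sequence of curves through $0$. This is clear for lines. By symmetry we may therefore assume that all the curves have type (b). Then $x_0=a\ge0$, $y_0=-b\le0$ and $c=ab$.

If $(a,b)$ has a bounded subsequence, use (3). Otherwise we may assume that $a+b\to\infty$, $a/(a+b)\to\beta$ and $b/(a+b)\to\alpha$. For fixed $(x,y)$,
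$$d_\Gamma(x,y)=\frac{2(uw-c)}{u+w+\sqrt{(u-w)^2+4c}}=\frac{2(ay-bx-xy)}{2(a+b)+O(1)}\longrightarrow\beta y-\alpha x.$$
The limit is a curve of type (a). ∎

The implication 1 ⇒ 2 of Theorem B is trivial.

### 3 ⇒ 1

Suppose that a separating curve exists and that (2) holds. Let $\varepsilon>0$. The joint spectra are finite and proper curves are dense, so there is a proper $\Gamma$ with
$$D=d_\Gamma(A_1,A_2)\le\varepsilon I,\qquad D'=d_\Gamma(B_1,B_2)\ge-\varepsilon I.$$
Both $(A_1+D,A_2-D)$ and $(B_1+D',B_2-D')$ are $\Gamma$-pairs. Lemma 1 gives
$$A_1-B_1+(D-D')\ \sim\ A_2-B_2-(D-D').$$
But $D-D'\le2\varepsilon I$. For small $\varepsilon$, the $j$-th eigenvalue on the left is therefore negative and that on the right is positive, a contradiction.

### 2 ⇒ 3 for finite sets

The argument is modelled on Chebyshev's alternation theorem. Consider
$$\Delta(\Gamma)=\max\Big(\max_{s\in S}d_\Gamma(s),\ \max_{t\in T}(-d_\Gamma(t))\Big).$$
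An upper bound on $\Delta(\Gamma)$ bounds $|d_\Gamma(0)|$, by the Lipschitz property. By Lemma 2, $\Delta$ attains its minimum $\delta$ at some curve $\Gamma$. We must show that $\delta\le0$, so suppose that $\delta>0$.

The set $S'=S-\delta e$ is below $\Gamma$, and $T'=T+\delta e$ is above it. Let
$$S_0=S'\cap\Gamma,\qquad T_0=T'\cap\Gamma.$$
Both sets are nonempty, since otherwise a small translation of $\Gamma$ along $e$ would decrease $\Delta$.

Undoing the translations of $S$ and $T$ subtracts $2\delta I$ from $A_1-B_1$ and adds $2\delta I$ to $A_2-B_2$. So condition 2 implies:

> **(∗)** There are no real $2\times2$ $S_0$-pair $(A_1,A_2)$, $T_0$-pair $(B_1,B_2)$ and index $j$ with $\lambda_j(A_1-B_1)\le0\le\lambda_j(A_2-B_2)$.

Taking scalar matrices gives:

> **(∗∗)** There are no $s\in S_0$ and $t\in T_0$ with $s_1\le t_1$ and $s_2\ge t_2$.

We shall construct curves $\Gamma_\varepsilon\to\Gamma$ with $d_{\Gamma_\varepsilon}<0$ on $S_0$ and $d_{\Gamma_\varepsilon}>0$ on $T_0$ for small $\varepsilon>0$. The other points of $S'$ and $T'$ stay strictly on their own sides by continuity. Hence $\Delta(\Gamma_\varepsilon)<\delta$, which is the desired contradiction.

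*Case 1: $\Gamma$ is proper.* Then $\Gamma$ is the graph of an increasing Möbius map $\phi$ over an open interval $\Omega$. By (∗∗), $S_0$ and $T_0$ are disjoint.

We claim that there are no abscissas $a_1,a_2$ of points of $S_0$ and $b_1,b_2$ of points of $T_0$ with
$$a_1<b_1<a_2<b_2\qquad\text{or}\qquad b_1<a_1<b_2<a_2.$$
Otherwise, put $A_1=\operatorname{diag}(a_1,a_2)$, and move $B_1$ by rotations from $\operatorname{diag}(b_1,b_2)$ to $\operatorname{diag}(b_2,b_1)$. The determinant of $A_1-B_1$ passes from $(a_1-b_1)(a_2-b_2)>0$ to $(a_1-b_2)(a_2-b_1)<0$. So for some $B_1$ and $j$ we have $\lambda_j(A_1-B_1)=0$. By Lemma 1, $\lambda_j(\phi(A_1)-\phi(B_1))=0$ as well, contrary to (∗).

Thus, read from left to right, the points of $S_0\cup T_0$ switch between the two sets at most twice. Hence there is a polynomial $r(x)=r_0+r_1x+r_2x^2$ that is positive at the abscissas of $S_0$ and negative at those of $T_0$. For small $\varepsilon$,
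$$m_\varepsilon(x)=\frac{(1+\varepsilon r_1)x+\varepsilon r_0}{1-\varepsilon r_2x}=x+\varepsilon r(x)+O(\varepsilon^2)$$
is an increasing Möbius map. Let $\Gamma_\varepsilon$ be the branch of the graph of $\phi\circ m_\varepsilon$ that lies over a fixed point of $\Omega$.

On compact subintervals of $\Omega$, $\phi\circ m_\varepsilon$ converges uniformly to $\phi$. So the intersections with each line of slope $-1$ converge, that is, $\Gamma_\varepsilon\to\Gamma$. For small $\varepsilon$, we have $\phi\circ m_\varepsilon>\phi$ at the abscissas of $S_0$ and $\phi\circ m_\varepsilon<\phi$ at those of $T_0$, as required.

*Case 2: $\Gamma$ is a horizontal or vertical line.* If $\Gamma$ is $y=y_0$, then (∗∗) gives $x_*$ with $t_1<x_*<s_1$ for all $s\in S_0$ and $t\in T_0$. Take for $\Gamma_\varepsilon$ the line $y=y_0+\varepsilon(x-x_*)$. If $\Gamma$ is $x=x_0$, then (∗∗) gives $y_*$ with $s_2<y_*<t_2$. Take the line $x=x_0+\varepsilon(y-y_*)$.

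*Case 3: $\Gamma$ is a right angle.* The substitution $(S,T,\Gamma)\mapsto(-T,-S,-\Gamma)$ preserves the problem, and so do translations. We may therefore assume that
$$\Gamma=\{(-u,0):u\ge0\}\cup\{(0,w):w\ge0\}.$$
By (∗∗), on each closed leg every point of $S_0$ is strictly closer to the corner than every point of $T_0$. Since $S_0\ne\emptyset$, the corner is not in $T_0$. So there are thresholds $u_*,w_*>0$ on the two legs such that points of $S_0$ lie strictly before the threshold and points of $T_0$ strictly beyond it.

Take $\Gamma_\varepsilon$ of type (b) with
$$x_0=\varepsilon/w_*,\qquad y_0=-\varepsilon/u_*,\qquad c=\varepsilon.$$
By (3), $\Gamma_\varepsilon\to\Gamma$. At points of $\Gamma$, both $x_0-x$ and $y-y_0$ are positive. Their product is $\varepsilon(u/u_*+O(\varepsilon))$ at $(-u,0)$, and $\varepsilon(w/w_*+O(\varepsilon))$ at $(0,w)$. For small $\varepsilon$ it is less than $c$ on $S_0$ and greater than $c$ on $T_0$, as required.

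### 2 ⇒ 3 in general

Fix $s_0\in S$ and $t_0\in T$. By Lemma 2 and the Lipschitz property, the curves with $d_\Gamma(s_0)\le0\le d_\Gamma(t_0)$ form a compact set. Each further point of $S$ or $T$ imposes a closed condition. By the finite case, any finitely many of these conditions can be met together. By compactness, all of them can. ∎

## 4. Proof of Theorem A

For every binomial $F$ and every real $\tau\ne0$, there are real functions $u,v$ such that
$$F(A,B)-\tau I\ \sim\ u(A)-v(B)\tag{4}$$
whenever $F(A,B)$ is defined. Indeed:

- For $F=f(A)+g(B)$, take $u=f-\tau$ and $v=-g$.
- For $F=|f(A)g(B)|$ and $\tau<0$, take $u=1$ and $v=0$.
- For $F=|f(A)g(B)|$ and $\tau>0$, we have $\lambda_j(F)^2=\lambda_j(f(A)^2g(B)^2)$. By Lemma 1 we can take $u=\kappa(f^2/\tau)$ and $v=1-\kappa(g^2/\tau)$.

Put $\sigma=\lambda_j(F(A,B))$ and $\tau=\lambda_j(G(A,B))$. Take $\varepsilon>0$ such that $\sigma-\varepsilon$ and $\tau+\varepsilon$ are nonzero. Let $(u_1,v_1)$ be the functions in (4) for $G$ at level $\tau+\varepsilon$, and let $(u_2,v_2)$ be those for $F$ at level $\sigma-\varepsilon$. Then
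$$\lambda_j(u_1(A)-v_1(B))<0<\lambda_j(u_2(A)-v_2(B)).$$
So condition 1 of Theorem B fails for
$$S=\{(u_1(a),u_2(a)):a\in\operatorname{spec}A\},\qquad T=\{(v_1(b),v_2(b)):b\in\operatorname{spec}B\}.$$
Hence condition 2 fails too.

By simultaneous diagonalization, every real $S$-pair has the form $(u_1(A'),u_2(A'))$ with $A'$ real symmetric and $\operatorname{spec}A'\subset\operatorname{spec}A$. The same holds for $T$-pairs. Using (4) again, we obtain real $2\times2$ matrices $A',B'$ and an index $i$ with
$$\lambda_i(F(A',B'))>\sigma-\varepsilon,\qquad\lambda_i(G(A',B'))<\tau+\varepsilon.$$

The admissible triples $(A',B',i)$ form a compact set. The maps $F$ and $G$ are continuous on it, because functions on a finite set agree with polynomials. Letting $\varepsilon\to0$ along a subsequence proves the first assertion. The second follows from the monotonicity of $\varphi$ and $\psi$. ∎

Only (4) and continuity were used. So the theorem also covers $h(A)+f(A)g(B)f(A)$ when $f$ has no zeros: take $u=(h-\tau)/f^2$ and $v=-g$.

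## 5. The Young and Chebyshev inequalities

### Proof of Theorem C

Put $\theta=q/(p+q)$ and $\rho=pq/(p+q)$, so that $\rho=p\theta=q(1-\theta)$.

*The case $\frac1p+\frac1q\ge1$, that is, $\rho\le1$.* For $x,y\ge0$, the scalar arithmetic–geometric mean inequality and the concavity of $x^\rho$ give
$$\kappa\big(\tfrac pq x^p\big)=\frac{(1-\theta)x^p}{\theta+(1-\theta)x^p}\le(1-\theta)x^\rho\le(1-\theta)\big(1+\rho(x-1)\big),$$
$$\kappa\big(\tfrac qp y^q\big)=\frac{\theta y^q}{1-\theta+\theta y^q}\le\theta y^\rho\le\theta\big(1+\rho(y-1)\big).$$
Therefore
$$\kappa\big(\tfrac pqA^p\big)+\kappa\big(\tfrac qpB^q\big)-I\le\rho\big((1-\theta)A+\theta B-I\big).$$
By Lemma 1, $\lambda_j(A^pB^q)=1$ now implies $\lambda_j((1-\theta)A+\theta B)\ge1$. By homogeneity this is (1). Replacing $A,B$ by $A/p,B/q$ gives the stated constant, which is attained by the scalars $A=p$, $B=q$.

*The case $\frac1p+\frac1q<1$.* Now $p,q>1$ and $(p-1)(q-1)>1$. Put
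$$\gamma_p=\max_{x>0}\frac{\kappa(x^p)}x=\frac{(p-1)^{(p-1)/p}}p.$$
The maximum is attained at $x_p=(p-1)^{1/p}$. Since $\kappa(A^p)+\kappa(B^q)\le\gamma_pA+\gamma_qB$, the same argument gives
$$\lambda_j(A^pB^q)\le\lambda_j(\gamma_pA+\gamma_qB)^{p+q}.\tag{5}$$
Rescaling $A$ and $B$ gives the stated constant $\gamma_p^p\gamma_q^q$.

For sharpness, take rank one projections $E,E'$ on $\mathbb R^2$ with $\operatorname{tr}EE'=1/((p-1)(q-1))$. Put $A=x_pE$ and $B=x_qE'$. Then $\lambda_1(A^pB^q)=1$. Moreover $\gamma_pA+\gamma_qB=\kappa(A^p)+\kappa(B^q)$, whose largest eigenvalue is $1$ by Lemma 1. So equality holds in (5).

Finally, let $A,B$ be rank one projections at a small angle $\varepsilon$. For $j=1$, the left side of (1) is $1-\varepsilon^2+O(\varepsilon^4)$ and the right side is $1-\rho\varepsilon^2+O(\varepsilon^4)$. So (1) fails when $\rho>1$. ∎

### A Courant–Fischer bound for products

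**Proposition 3.** *Let $X,Y\ge0$, let $p,q>0$ satisfy $\frac1p+\frac1q\ge1$, and let $\mathcal V$ be a subspace of codimension $j-1$. Then*
$$\lambda_j(X^pY^q)\le\max_{v\in\mathcal V,\ \|v\|=1}\langle Xv,v\rangle^p\langle Yv,v\rangle^q.$$

*Proof.* Let $\mu$ exceed the right side. By the Toeplitz–Hausdorff theorem, the set
$$W=\{(\langle Xv,v\rangle,\langle Yv,v\rangle):v\in\mathcal V,\ \|v\|=1\}$$
is compact and convex. It is disjoint from the closed convex set $K=\{x,y>0:x^py^q\ge\mu\}$. So there are $\alpha,\beta,\gamma$ with $\alpha x+\beta y<\gamma$ on $W$ and $\alpha x+\beta y\ge\gamma$ on $K$. Since $K$ is stable under increasing either coordinate, $\alpha,\beta\ge0$. Increasing them slightly, we may assume $\alpha,\beta>0$.

The min–max principle gives $\lambda_j(\alpha X+\beta Y)\le\gamma$. Let $(x,y)\in K$ be the point with $x^py^q=\mu$ and $\alpha x/p=\beta y/q$. By Theorem C,
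$$\alpha^p\beta^q\lambda_j(X^pY^q)\le C_{p,q}\gamma^{p+q}\le C_{p,q}(\alpha x+\beta y)^{p+q}=\alpha^p\beta^q\mu.\qquad∎$$

### Proof of Theorem D

Apply Proposition 3 with $p=q=2$, taking for $\mathcal V$ the span of the eigenvectors of $Z$ with indices at least $j$. This gives $s_j(XY)\le\lambda_j(Z)$. Only Drury's case of Theorem C is needed here.

For part 1, fix a unit vector $v$ and put $\omega=\langle\Phi(\cdot)v,v\rangle$. On functions of $C$, the functional $\omega$ is a positive measure of mass at most one. Integrating $(f(s)-f(t))(g(s)-g(t))\ge0$ against $\omega\otimes\omega$ gives
$$\omega(A)\omega(B)\le\omega(I)\omega(AB)\le\omega(AB).$$
So the first assertion applies to $X=\Phi(A)$, $Y=\Phi(B)$ and $Z=\Phi(AB)$.

For part 2, integrate $xy\le f(x)+g(y)$ against the product of the spectral measures of $A$ and $B$ at $v$, and take $Z=f(A)+g(B)$. ∎

**Remark.** Part 1 does not extend to three factors, even for the operator norm. For small $\varepsilon>0$, put
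$$Y=\begin{pmatrix}1/4&0\\0&1\end{pmatrix},\qquad M=\begin{pmatrix}1/16&\varepsilon\\ \varepsilon&16\varepsilon^2\end{pmatrix}.$$
The map $\Phi(D)=D_{11}(I-Y)+D_{22}M+D_{33}(Y-2M)+D_{44}M$ is positive and unital. Take
$$A=\operatorname{diag}(0,0,1,1),\quad B=\operatorname{diag}(0,1,1,1),\quad C=\operatorname{diag}(0,1,1,2).$$
Then $\Phi(ABC)=Y$ has norm $1$. But the second column of $\Phi(A)\Phi(B)\Phi(C)=(Y-M)Y(Y+M)$ has squared norm $1+\big((61/64)^2-1/2\big)\varepsilon^2+O(\varepsilon^4)>1$.

## 6. Proof of Theorem E

Write $n_+(H)$ for the number of positive eigenvalues of $H$. Write $N(H<\tau)$ and $N(H\le\tau)$ for the corresponding eigenvalue counts.

We reduce from the word problem for a fixed finitely presented group $\mathcal G$ for which that problem is unsolvable (Novikov–Boone; see [Ro, Chapter 12]). The use of a central involution is borrowed from the theory of nonlocal games [Sl]. The Gram matrix argument is of the kind used in [He, Mc].

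### Step 1: from words to inertia

**Lemma 4.** *From a word $w$ in the generators of $\mathcal G$ one can compute $k\ge1$ and Hermitian $(k+1)\times(k+1)$ matrices $L_1,\dots,L_g$ over $\mathbb Q(i)$ with the following property. Put $L(X)=\sum_iL_i\otimes X_i$. Then $w\ne1$ in $\mathcal G$ if and only if*
$$n_+(L(X))\le kn\quad\text{for all $n$ and all Hermitian $n\times n$ matrices }X_1,\dots,X_g.\tag{6}$$

*Proof.* Start from $(\mathcal G*\langle z\rangle)\times\langle J\mid J^2=1\rangle$. Adjoin a generator $u$ with the relations
$$uJ=Ju,\qquad u^{-1}[w,z]u=J[w,z],$$
and call the result $\mathcal G_w$. The element $J$ is central. If $w=1$, then $J=1$. If $w\ne1$, the commutator $[w,z]$ has infinite order. In that case $\mathcal G_w$ is an HNN extension along an automorphism of $\langle[w,z],J\rangle\cong\mathbb Z\times\mathbb Z/2$, so $J\ne1$.

Add letters for the inverses of the generators and for the prefixes of the relators. This gives a finite monoid presentation of $\mathcal G_w$ on letters $1,\dots,k$, one of which is $J$. Its relations have the form $ab=c$ with $a,b,c\in\{0,\dots,k\}$, where $0$ denotes the empty word.

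Let $\mathcal R$ consist of the following quadruples $(a,b,c,\eta)$:

- $(a,b,c,1)$ for each relation $ab=c$;
- $(a,0,a,1)$ for each letter $a$;
- $(0,J,0,-1)$.

For $\rho=(a,b,c,\eta)\in\mathcal R$, put $T_\rho=E_{0b}-\eta E_{ac}$, where the matrix units are indexed by $0,\dots,k$. Let $L_1,\dots,L_g$ be the Hermitian real and imaginary parts of the $T_\rho$. The matrices $L(X)$ are then exactly the matrices $\operatorname{Re}\sum_\rho T_\rho\otimes Y_\rho$, with arbitrary complex $n\times n$ matrices $Y_\rho$.

*Suppose that $J\ne1$.* Cut down the group von Neumann algebra of $\mathcal G_w$ by the nonzero central projection $(1-J)/2$. We obtain a von Neumann algebra $\mathcal M$ with a faithful normal tracial state. It contains unitaries $y_0=1,y_1,\dots,y_k$ with $y_ay_b=\eta y_c$ for every quadruple in $\mathcal R$.

The column $v=(k+1)^{-1/2}(y_0,\dots,y_k)^T$ is an isometry, and
$$v^*(T_\rho\otimes1)v=(y_b-\eta y_a^*y_c)/(k+1)=0.$$
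Work in $\mathbb M_{k+1}\otimes\mathbb M_n\otimes\mathcal M$, with the trace that gives the identity the value $(k+1)n$. Let $P$ be the projection $vv^*$ amplified by $I_n$. It has trace $n$, and $P(L(X)\otimes1)P=0$.

The spectral projection $P_+$ of $L(X)\otimes1$ for $(0,\infty)$ therefore satisfies $P\wedge P_+=0$. Its trace is $n_+(L(X))$. Hence $n+n_+(L(X))\le(k+1)n$, which is (6).

*Suppose that $J=1$.* Then the word $J$ can be transformed into the empty word by the monoid relations, using only words of length at most some $\ell\ge1$. Let $W$ be the set of words of length at most $\ell$, and put $n=|W|$. There are $kn+1$ words of length at most $\ell+1$.

To a complex function $\zeta$ on these $kn+1$ words, associate the vector
$$x^\zeta=\big(\zeta(a\omega)\big)_{0\le a\le k,\ \omega\in W}\in\mathbb C^{k+1}\otimes\mathbb C^W.$$
This map is linear and injective. To violate (6), it suffices to find $X$ for which $\zeta\mapsto\langle L(X)x^\zeta,x^\zeta\rangle$ is positive definite.

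As $X$ varies, these Hermitian forms make up a real linear space. If none is positive definite, Hahn–Banach separation gives a nonzero positive semidefinite matrix $\sum_m\zeta_m\zeta_m^*$ orthogonal to all of them. Define vectors $\xi(\omega)=(\zeta_m(\omega))_m$. Taking one $Y_\rho$ to be a complex multiple of a matrix unit and the others zero, we obtain
$$\langle\xi(b\omega),\xi(\omega')\rangle=\eta\,\langle\xi(c\omega),\xi(a\omega')\rangle\tag{7}$$
for all $(a,b,c,\eta)\in\mathcal R$ and $\omega,\omega'\in W$.

The quadruples $(a,0,a,1)$ show that prefixing the same letter to two words of $W$ preserves the inner product. In particular all the vectors $\xi(\omega)$ have the same nonzero norm, which we normalize to $1$.

Now let $(a,b,c,\eta)\in\mathcal R$, and suppose that the words $\nu ab\omega$ and $\nu c\omega$ lie in $W$. Removing the prefix $\nu$ and applying (7) with $\omega'=b\omega$ gives
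$$\langle\xi(\nu c\omega),\xi(\nu ab\omega)\rangle=\langle\xi(c\omega),\xi(ab\omega)\rangle=\eta.$$
Thus $\xi(\nu ab\omega)=\eta\,\xi(\nu c\omega)$. Following the transformation of $J$ into the empty word, we get $\xi(J)=\xi(0)$. The quadruple $(0,J,0,-1)$ gives $\xi(J)=-\xi(0)$. This is a contradiction. ∎

### Step 2: from inertia to a singular value inequality

Rescale the $L_i$ by a positive rational number so that $\sum_i\|L_i\|\le1$. Take Hermitian variables $H,K,X_0,X_1,\dots,X_g$. Take also general matrix variables $U_1,\dots,U_k,Z_0,\dots,Z_k$, each represented by two Hermitian variables. Let $Z$ be the block column with entries $Z_a$. Define
$$\Sigma=\sum_{i=0}^gX_i^2,\qquad R=(\Sigma-I)^2+\sum_{a=1}^k\Big[(U_a^*U_a-I)^2+U_a^*\big((2k+1)H-2aI\big)^2U_a\Big],$$
$$M=L(X)-11\,I_{k+1}\otimes\Big(R+\sum_{i=1}^gX_iRX_i\Big),\qquad \mathsf t=Z^*MZ,$$
$$\mathsf p=H^2,\qquad \mathsf q=I+(I-\mathsf t)^2+4\big(H^2+K^2-\tfrac32I\big)^2.$$
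The polynomials $\mathsf p,\mathsf q$ have coefficients in $\mathbb Q(i)$ and take positive semidefinite values. We claim that $s_j(\mathsf p)\le s_j(\mathsf q)$ holds universally if and only if (6) holds.

*Assume (6)*, and evaluate at arbitrary matrices. Let $E$ be the spectral projection of $R$ for $[0,\frac14]$, let $m$ be its rank, and put $F=I-E$.

For $\xi$ in the range of $E$, we have $\|(U_a^*U_a-I)\xi\|\le\frac12\|\xi\|$. Hence $\|U_a\xi\|^2\ge\frac12\|\xi\|^2$, and
$$\big\|\big((2k+1)H-2aI\big)U_a\xi\big\|^2\le\tfrac14\|\xi\|^2\le\tfrac12\|U_a\xi\|^2.$$
By the min–max principle, $(2k+1)H$ has at least $m$ eigenvalues in each of the disjoint intervals $(2a-1,2a+1)$, $1\le a\le k$. Therefore
$$km\le N(\mathsf p\le1).\tag{8}$$

Next, we have $F\le4R$, $FRF\le R$ and $X_i^2\le\Sigma\le2I+(\Sigma-I)^2\le2I+R$. It follows that
$$\pm(FX_i+X_iF)\le F+X_iFX_i\le4R+4X_iRX_i,$$
$$\pm FX_iF\le\tfrac12F(I+X_i^2)F\le\tfrac12(3F+R)\le7R.$$
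Since $X_i-EX_iE=FX_i+X_iF-FX_iF$, we obtain
$$\pm(X_i-EX_iE)\le11(R+X_iRX_i).$$
Diagonalizing each $L_i$ and using $\sum_i\|L_i\|\le1$, we conclude that $M\le\sum_iL_i\otimes EX_iE$. Applying (6) on the range of $E$, and then (8), gives
$$n_+(\mathsf t)\le n_+(M)\le km\le N(\mathsf p\le1).\tag{9}$$

It remains to check that $N(\mathsf q<\tau)\le N(\mathsf p<\tau)$ for every real $\tau$.

- If $\tau\le1$, the left side is zero.
- If $1<\tau\le2$, the left side is at most $N((I-\mathsf t)^2<1)\le n_+(\mathsf t)$, and (9) applies.
- If $\tau>2$, use the inequality $1+4(y-\frac32)^2\ge y$, valid for $y\ge2$. It gives $N(\mathsf q<\tau)\le N(H^2+K^2<\tau)\le N(\mathsf p<\tau)$.

*Conversely, assume that $n_+(L(X))\ge kn+1$* for some $n\times n$ tuple $X$. Scale it so that $\sum_{i\ge1}X_i^2\le I$, and put $X_0=(I-\sum_{i\ge1}X_i^2)^{1/2}$. On $\mathcal H=\mathcal H_0\oplus\dots\oplus\mathcal H_k$, with each $\mathcal H_a=\mathbb C^n$, make the following choices.

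- Each $X_i$ acts as given on $\mathcal H_0$ and as zero elsewhere.
- $U_a$ maps $\mathcal H_0$ isometrically onto $\mathcal H_a$ and is zero elsewhere.
- $H$ is the scalar $\sqrt{3/2}$ on $\mathcal H_0$ and the scalar $2a/(2k+1)$ on $\mathcal H_a$ for $a\ge1$.
- $K=(\frac32I-H^2)^{1/2}$.

Then $R$ vanishes on $\mathcal H_0$, which is invariant under the $X_i$. So the compression of $M$ to $\mathbb C^{k+1}\otimes\mathcal H_0$ is the original $L(X)$, and $n_+(M)\ge kn+1$. Since $kn+1\le\dim\mathcal H$, we can choose $Z$ so that $\mathsf t=Z^*MZ$ is a projection of rank $kn+1$. Then $\mathsf q=2I-\mathsf t$, and
$$N(\mathsf q\le1)=kn+1>kn=N(\mathsf p\le1).$$
So the singular value inequality fails. This proves the claim.

### Step 3: two variables

Let $Y_1,\dots,Y_r$ be all the Hermitian variables of Step 2. Let $\pi_0,\dots,\pi_r$ be the Lagrange polynomials for the nodes $0,\dots,r$. For Hermitian variables $A,B$, put
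$$e_l=\pi_0(A)B\pi_l(A),\qquad \widehat Y_i=\sum_{l=0}^re_l^*e_iBe_i^*e_l\quad(1\le i\le r).$$
The $\widehat Y_i$ are Hermitian polynomials with rational coefficients. Substitute them for the $Y_i$ in $\mathsf p$ and $\mathsf q$. A valid inequality clearly remains valid.

Conversely, let $Y_1,\dots,Y_r$ be a counterexample. Take $A=\operatorname{diag}(0,\dots,r)\otimes I$. Let $B$ have blocks $B_{0l}=B_{l0}=I$ for $0\le l\le r$, blocks $B_{ll}=Y_l$ for $l\ge1$, and zero blocks elsewhere. Then $e_l=E_{0l}\otimes I$ and $\widehat Y_i=I_{r+1}\otimes Y_i$. Every singular value is repeated $r+1$ times, so the inequality still fails.

We have computed from $w$ a singular value inequality in two Hermitian variables that is valid if and only if $w\ne1$ in $\mathcal G$. Theorem E follows. ∎
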